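\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

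\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the shapes of number fields with a fixed resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite Galois module of order $n\ge3$. We determine the distribution of the shapes of the degree $n$ fields with Galois group $A\rtimes H$ and resolvent $A$, ordered by discriminant. If $A$ is cyclic or elementary abelian, the shapes fill out a locally finite union of closed flats. They are equidistributed there in the regularized sense, with all logarithmic terms and a power-saving error. For every other $A$ the shapes leave every compact set. Holmes's theorem on pure fields of prime degree is the leading term of the case $A=\mu_p$. The new cases include pure fields of every degree, solvable fields of prime degree with an arbitrary resolvent, and quartic fields with a fixed cubic resolvent. We also find, for every $A$, the limiting law of the successive minima on a logarithmic scale.
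\end{abstract}

\maketitle

\section{Introduction}

The ring of integers of a degree $n$ number field $K$, projected away from $1$, is a Euclidean lattice of rank $n-1$. The discriminant $\Delta(K)$ measures its covolume. Its similarity class is the \emph{shape} $\sh(K)$, a point of the space of shapes $\cS_{n-1}$. We study the distribution of shapes when the Galois group has a regular abelian normal subgroup and the corresponding resolvent is held fixed.

\subsection{Motivation}

Shapes of $S_n$-fields are equidistributed in $\cS_{n-1}$ for $n=3$, by Terr \cite{Terr}, and for $n=4,5$, by Bhargava and H \cite{BH}, who asked what happens for other Galois groups. Harron \cite{Ha1} treated pure cubic fields, and Holmes \cite{Hol} extended his work to pure fields of any odd prime degree $p$. The shape of such a field depends on $\ell=(p-1)/2$ real parameters. The main result of \cite{Hol} is that the number of fields with $|\Delta|\le X$ and parameters in a bounded region $W$ is asymptotic to a constant multiple of
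\[
\operatorname{vol}(W)\,X^{1/(p-1)}(\log X)^{\ell-1},
\]
where $\operatorname{vol}$ is multiplicative Haar measure. This is called \emph{regularized} equidistribution, because the fields counted have density zero among pure fields.

The proof uses an explicit integral basis, and it leaves two restrictions in place: the degree is prime and the resolvent is cyclotomic. The last section of \cite{Hol} asks what happens for Frobenius fields with other resolvents. We remove both restrictions, and we obtain a power saving.

\subsection{Our results}

Put $G=\Gal(\overline\QQ/\QQ)$ and let $G_\infty$ be generated by a complex conjugation. Let $A$ be a finite abelian group of order $n\ge3$ with a continuous action of $G$. Let $F$ be the field cut out by this action, and $H=\Gal(F/\QQ)$.

An \emph{$A$-field} is a number field whose embeddings into $\overline\QQ$ can be labelled by $A$ so that each $\sigma\in G$ acts by an affine map $x\mapsto\sigma x+c(\sigma)$, and every translation occurs. It has degree $n$ and Galois group $A\rtimes H$. We call $A$ its \emph{resolvent}. Fields are counted up to isomorphism.

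Let $\widehat A=\Hom(A,\overline\QQ^\times)$ and $\Gamma=\Hom(\widehat A,\QQ/\ZZ)$. Thus $\Gamma$ is the twist of $A$ by the inverse of the cyclotomic character. Write $\Omega_t$ for the set of elements of order $t$ in $\Gamma$. Call $A$ \emph{elementary} if it is killed by a prime. When $A$ is cyclic or elementary, of exponent $m$, let $\mathcal M$ be the set of cyclic subgroups of $\Gamma$ of order $m$. For a subgroup $D\subseteq G$, put
\[
k(D)=\#(\Omega_m/{\pm D})-\#(\mathcal M/D),\qquad r(D)=\#(\Omega_m/D)-k(D)-1,
\]
where the quotients are sets of orbits. Our invariants are
\[
a=n-\frac nm,\qquad k=k(G),\qquad r=r(G),\qquad d=r(G_\infty).
\]
A \emph{flat of type $(d,r)$} is a closed subset of $\cS_{n-1}$ swept out by a diagonalizable group and parametrized by $(\RR/\ZZ)^{d-r}\times\RR^r$; see Definition \ref{def:flat}. It is compact exactly when $r=0$.

\begin{mainthm}[Space of shapes]\label{thmA}
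Let $A$ be cyclic or elementary. The closure $\mathscr S_A$ of the set of shapes of $A$-fields is a nonempty, locally finite union of flats of type $(d,r)$. The union is finite if $A$ is elementary.
\end{mainthm}

\begin{mainthm}[Equidistribution]\label{thmB}
Let $A$ be cyclic or elementary. There are a measure $\mu_A$, which is a locally finite sum of nonzero invariant measures on the flats of Theorem \ref{thmA}, and a number $\delta=\delta(n)>0$ with the following property. For every $f\in C_c^\infty(\cS_{n-1})$,
\[
\sum_{\substack{K\text{ an $A$-field}\\ |\Delta(K)|\le X}}f(\sh K)=X^{1/a}P_f(\log X)+O_{A,f}\bigl(X^{1/a-\delta}\bigr),
\]
where $P_f$ is a polynomial of degree at most $k$ whose coefficient in degree $k$ is $\int f\,d\mu_A$. In particular, if $W\subseteq\mathscr S_A$ is relatively compact and its boundary in $\mathscr S_A$ is $\mu_A$-null, then
\[
\lim_{X\to\infty}\frac{\#\{K:|\Delta(K)|\le X,\ \sh(K)\in W\}}{X^{1/a}(\log X)^k}=\mu_A(W).
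\]
\end{mainthm}

Both theorems remain true, with the appropriate flats and measure, for any nonempty subfamily obtained by prescribing $K\otimes\QQ_v$ at finitely many places $v$. The hypothesis on $A$ cannot be weakened.

\begin{mainthm}[All other resolvents]\label{thmC}
If $A$ is neither cyclic nor elementary, then only finitely many $A$-fields have their shape in any given compact set.
\end{mainthm}

The table below lists the main special cases. A solvable field of prime degree $p$ has resolvent $\FF_p(\chi)$ for a unique character $\chi\colon G\to\FF_p^\times$. We write $\omega$ for the cyclotomic character modulo $p$, and $e$ for the order of $\chi\omega^{-1}$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|c}
family & $A$ & $a$ & $k$ & $d$ & $r$\\\hline
pure of degree $n$ & $\mu_n$ & $n-1$ & $\varphi(n)/2-1$ & $\varphi(n)/2$ & $\varphi(n)/2$\\
degree $p$, one real place, $e$ odd & $\FF_p(\chi)$ & $p-1$ & $\ell/e-1$ & $\ell$ & $\ell/e$\\
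degree $p$, one real place, $e$ even & $\FF_p(\chi)$ & $p-1$ & $2\ell/e-1$ & $\ell$ & $0$\\
degree $p$, totally real & $\FF_p(\chi)$ & $p-1$ & $2\ell/e-1$ & $0$ & $0$\\
quartic, cubic resolvent field $F_3$ & $\FF_2^2$ & $2$ & $0$ & $\operatorname{rank}\cO_{F_3}^\times$ & $0$
\end{tabular}
\end{center}

A pure field of degree $n$ need not be a $\mu_n$-field, but only finitely many exceptions have their shape in a given compact set (Lemma \ref{lem:full}). So Theorem \ref{thmB} holds for the family of all pure fields of degree $n$, with normalization $X^{1/(n-1)}(\log X)^{\varphi(n)/2-1}$. More generally, every field with a primitive solvable Galois group is an $A$-field for an elementary $A$.

Our last theorem describes the fields that regularized equidistribution does not see. Put $B=\widehat A\setminus\{1\}$. For $g\in\Gamma$, let $\lambda_g\in[0,1)^B$ be the vector with $\lambda_g(\psi)\equiv g(\psi)\pmod\ZZ$.

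\begin{mainthm}[Logarithmic scale]\label{thmD}
Let $A$ be arbitrary, let $p$ be the least prime dividing $n$, and put $a'=n-n/p$. Let $b$ be the number of $G$-orbits in $\Omega_p$, and let $\bar\lambda_1,\dots,\bar\lambda_b$ be the averages of $\lambda_g$ over these orbits. The number of $A$-fields with $|\Delta|\le X$ is asymptotic to $cX^{1/a'}(\log X)^{b-1}$ for some $c>0$. Over these fields, the logarithms of the successive minima of $\cO_K^\perp$, divided by $\log|\Delta(K)|$, converge jointly in law to the increasing rearrangement of
\[
\frac1{a'}\bigl(y_1\bar\lambda_1+\dots+y_b\bar\lambda_b\bigr),
\]
where $y$ is uniformly distributed on the simplex $y_i\ge0$, $\sum y_i=1$.
\end{mainthm}

Counts of this kind without shapes are known; see Alberts--O'Dorney \cite{AO} and Darda--Yasuda \cite{DY}. The new part of Theorem \ref{thmD} is the limit law.

\subsection{Distribution of shapes}

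The closest earlier results concern particular modules $A$.
\begin{itemize}
\item For $n=3$, Harron \cite{Ha1,Ha2} proved equidistribution along geodesics for complex cubic fields with a fixed quadratic resolvent. Bhargava and Shnidman \cite{BS} counted real cubic fields with a given shape.
\item For $A=\mu_n$, leading terms were found by Holmes \cite{Hol} for prime $n$, by Das, Kala, Mukhopadhyay and Ray \cite{DKMR} for $n=4$, and by Jakhar, Kalwaniya, Ray and Roy \cite{JKRR} for $n=6$. For general $n$, Nguyen-Dang \cite{ND} placed the shapes on diagonal leaves of dimension $n-2$. Under a hypothesis at the primes dividing $n$, he also separated the variables governing the shape from those governing the discriminant.
\item For trivial Galois action, H and Harron \cite{HH} treated $C_4$ and $V_4$. Multiquadratic fields were studied by Hassan and by Jakhar and Ray; see the introductions of \cite{Hol,Ray}. Ray \cite{Ray} proved a simplex law for tame abelian fields, which Theorem \ref{thmD} extends.
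\end{itemize}

We use no integral bases. Instead we embed $A$ in a torus and attach an Arakelov class to each field by means of Lagrange resolvents. This is an adaptation of McCulloh's resolvends and Stickelberger map \cite{McC}, which Agboola \cite{Agb} used to count Galois module classes; see Agboola--Burns \cite{AB} for torsors and metrized classes. The analytic input is Hecke's equidistribution of ideals. The Maillet determinant in \cite{Hol} is replaced by the fact behind its nonvanishing: $L(0,\chi)\ne0$ for odd primitive $\chi$.

\subsection{Resolvents and number field asymptotics}

If $A$ is elementary and $r=0$, then $\mathscr S_A$ is compact, and Theorem \ref{thmB} is equidistribution in the ordinary sense. In every other case, Theorems \ref{thmB}--\ref{thmD} show that a compact set receives a proportion zero of the fields.

Holmes \cite[\S1]{Hol} discusses a relation between logarithms in field counts and noncompactness of the space of shapes. For elementary $A$ the exact relation is
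\[
b-1=k+r.
\]
So $r$ of the logarithms come from noncompact directions, and the other $k$ are already present in bounded regions.

\begin{remark}
For $p\ge5$ the field $F$ does not determine $A$. The modules $\FF_5(\omega)$ and $\FF_5(\omega^3)$ both have $F=\QQ(\zeta_5)$, but only the first gives pure fields. The characterization of pure fields in \cite[Theorem D]{Hol} should therefore be read with the hypothesis $\chi=\omega$. The second module gives $\asymp X^{1/4}\log X$ quintic fields, whose shapes are equidistributed on finitely many \emph{compact} surfaces.
\end{remark}

\section{The shape of a number field}

\subsection{The shape of a lattice}

The space $\cS_{n-1}$ consists of the positive definite symmetric matrices of size $n-1$, modulo scalars and $\mathrm{GL}_{n-1}(\ZZ)$. The shape of a lattice is the class of a Gram matrix. A function on $\cS_{n-1}$ is smooth if its pullback to Gram matrices is smooth. By Mahler's criterion, a set of shapes is relatively compact if and only if the ratio of the last successive minimum to the first is bounded on it.

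\begin{definition}\label{def:flat}
Let $\Lambda$ be a lattice in a Euclidean space of dimension $n-1$. Let $\mathfrak u$ be a $(d+1)$-dimensional space of commuting symmetric operators that contains the scalars. Suppose that $y\mapsto\sh(e^y\Lambda)$ factors through a proper map on a quotient of $\mathfrak u/\RR$ isomorphic to $(\RR/\ZZ)^{d-r}\times\RR^r$. The image is a \emph{flat of type $(d,r)$}. The pushforward of a Haar measure on this quotient is an \emph{invariant measure} on the flat.
\end{definition}

\subsection{The lattice $\cO_K^\perp$}

Let $K$ be an \'etale $\QQ$-algebra of degree $n$ with maximal order $\cO_K$. Put $\cO_K^\perp=\{n\alpha-\tr\alpha:\alpha\in\cO_K\}$, with the norm $\|\alpha\|^2=\sum_{\iota\colon K\to\CC}|\iota(\alpha)|^2$. Then $\sh(K)$ is the shape of $\cO_K^\perp$. The covolume of this lattice is $|\Delta(K)|^{1/2}$ times a constant depending on $n$. We define $\cO_K^\perp$ in the same way for \'etale $\QQ_q$-algebras.

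\section{Shapes of torsors}

In this section and the next, $A$ is arbitrary. Fix embeddings $\overline\QQ\to\overline\QQ_v$, and let $G_v\subseteq G$ be the decomposition groups. Let $\Sigma_0$ consist of $\infty$, the primes dividing $n$, and the primes ramified in $F$. Implied constants may depend on $A$.

\subsection{Lagrange resolvents}

Let $E=\Map_G(B,\overline\QQ)$ be the \'etale algebra of the $G$-set $B$, and let $T=\Res_{E/\QQ}\mathbf G_m$. A geometric point of $T$ is a tuple $\theta=(\theta_\psi)_{\psi\in B}$. The map $x\mapsto(\psi(x))_\psi$ embeds $A$ equivariantly in $T$. Let
\[
\pi\colon T\longrightarrow S=T/A
\]
be the quotient isogeny. For $L=\QQ$ or $L=\QQ_v$, Hilbert's Theorem 90 gives
\[
H^1(L,A)=S(L)/\pi T(L).
\]
This group is finite when $L=\QQ_v$.

For $s\in S(L)$, let $K_s$ be the algebra of functions on the fibre $\pi^{-1}(s)$. It is \'etale of degree $n$ over $L$. Define
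\[
j_s\colon E\otimes L\to K_s,\qquad j_s(e)(\theta)=\sum_{\psi\in B}e_\psi\theta_\psi .
\]
If $\theta$ is one point of the fibre, the values of $j_s(e)$ are the numbers
\begin{equation}\label{eq:values}
\sum_{\psi\in B}e_\psi\theta_\psi\,\psi(x),\qquad x\in A.
\end{equation}
By orthogonality of characters, $j_s$ is an isomorphism onto the trace-zero part of $K_s$.

For $L=\QQ$ or $\QQ_q$, put $\Lambda(s)=j_s^{-1}(\cO_{K_s}^\perp)$. This lattice is compatible with completion. For $L=\RR$, Parseval's identity gives
\begin{equation}\label{eq:norm}
\|e\|_s^2:=\|j_s(e)\|^2=n\sum_{\psi\in B}|\theta_\psi|^2|e_\psi|^2 .
\end{equation}
Multiplication by $t\in T(L)$ identifies the fibres over $s$ and $s\pi(t)$, and matches $j_{s\pi(t)}(e)$ with $j_s(te)$. Hence
\begin{equation}\label{eq:twist}
\Lambda(s\pi(t))=t^{-1}\Lambda(s),\qquad \|e\|_{s\pi(t)}=\|te\|_s .
\end{equation}

\subsection{The tame primes}

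The character group of $S$ is the kernel of $\ZZ^B\to\widehat A$. So the cocharacter groups are
\[
X_*(T)=\ZZ^B,\qquad X_*(S)=\bigsqcup_{g\in\Gamma}(\lambda_g+\ZZ^B)\subset\QQ^B .
\]
The map $g\mapsto\lambda_g$ is $G$-equivariant.

Let $q\notin\Sigma_0$. Both tori split over the maximal unramified extension $\QQ_q^{\rm ur}$. For $s\in S(\QQ_q)$ and $\theta\in\pi^{-1}(s)$, put
\[
\val(s)=(v_q(\theta_\psi))_\psi\in X_*(S)^{G_q}.
\]
The kernels of $\val$ and $\val\circ\pi$ are the maximal compact subgroups $S(\ZZ_q)$ and $T(\ZZ_q)$. The \emph{inertia type} $g_q(s)\in\Gamma^{G_q}$ is $\val(s)$ modulo $\ZZ^B$. It depends only on the class of $s$ in $H^1(\QQ_q,A)$. If $y$ is a cocharacter fixed by $G_q$, we write $q^y$ for its value at $q$. This is a $\QQ_q$-point of valuation $y$.

\begin{lemma}\label{lem:local}
Let $q\notin\Sigma_0$, $s\in S(\QQ_q)$ and $g=g_q(s)$.
\begin{enumerate}
\item[(i)] Inertia acts on $\pi^{-1}(s)$ through the subgroup of $A$ whose annihilator in $\widehat A$ is $\ker g$. The discriminant of $K_s$ has valuation $n-n/\ord(g)$.
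\item[(ii)] There is $t\in T(\QQ_q)$ with $s\pi(t)\in q^{\lambda_g}S(\ZZ_q)$.
\item[(iii)] If $s\in q^{\lambda_g}S(\ZZ_q)$, then $\Lambda(s)=\cO_E\otimes\ZZ_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\theta_\psi^n$ lies in $\QQ_q^{\rm ur}$, where all units are $n$th powers. So $\theta_\psi$ is unramified exactly when $g(\psi)=0$, and $\QQ_q^{\rm ur}(\theta)=\QQ_q^{\rm ur}(q^{1/\ord g})$. Thus $K_s\otimes\QQ_q^{\rm ur}$ is a product of $n/\ord(g)$ tame extensions of degree $\ord(g)$. This proves (i). For (ii), take $t=q^{\lambda_g-\val(s)}$.

Since $q\nmid n$, the lattice $\cO_{K_s}^\perp$ consists of all integers of trace zero. By Fourier inversion, the numbers \eqref{eq:values} are all integral if and only if every $e_\psi\theta_\psi$ is integral. In (iii) we have $v_q(e_\psi)\in\ZZ\cup\{\infty\}$ and $0\le v_q(\theta_\psi)<1$. So this happens exactly when every $e_\psi$ is integral.
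\end{proof}

\subsection{Fields among torsors}

Let $c$ be a cocycle representing $[s]\in H^1(\QQ,A)$, and let $G_F=\Gal(\overline\QQ/F)$. The restriction of $c$ to $G_F$ is a $G$-equivariant homomorphism that depends only on the class. Call the class \emph{full} if $c(G_F)=A$. The $A$-fields are precisely the algebras of the full classes.

\begin{lemma}\label{lem:full}
Every $A$-field comes from exactly $\#\Aut_G(A)$ full classes. Only finitely many classes that are not full have their shape in a given compact set.
\end{lemma}

\begin{proof}
Let $c,c'$ be full, and let $\phi\colon A\to A$ be a bijection intertwining their affine actions. For $\sigma\in G_F$ we have $\phi(x+c(\sigma))=\phi(x)+c'(\sigma)$. So $\phi$ is affine. Its linear part commutes with $G$ and carries $[c]$ to $[c']$. Conversely, $\Aut_G(A)$ preserves the isomorphism class of the field. It acts freely on full classes, because $c|_{G_F}$ is onto.

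Suppose $A'=c(G_F)\ne A$. Then $G_F$ acts trivially on $\pi^{-1}(s)/A'$. So $K_s$ has a subalgebra of degree between $2$ and $n$ that is split by $F$. There are finitely many such algebras, and therefore the first minimum of $\cO_{K_s}^\perp$ is bounded. If the shape lies in a compact set, it follows that $|\Delta(K_s)|$ is bounded. Only finitely many classes are unramified outside a given finite set.
\end{proof}

\section{Parametrizations}

\subsection{Class groups of tori}

Let $Z$ be a torus over $\QQ$, and put $\mathfrak z=X_*(Z)\otimes\RR$. Let $U=\prod U_v\subset Z(\Ad)$ be a compact subgroup whose finite part is open, and such that $U_\infty$ has finite index in the maximal compact subgroup of $Z(\RR)$. Then $\cC_Z=Z(\Ad)/Z(\QQ)U$ is an abelian Lie group with Lie algebra $\mathfrak z^{G_\infty}$.

Define $\deg\colon\cC_Z\to\mathfrak z^G$ by $\langle\chi,\deg z\rangle=-\log|\chi(z)|_\Ad$ for all rational characters $\chi$ of $Z$. Its kernel $\cC_Z^1$ is compact \cite{Ono}, and $y\mapsto\exp(-y)\in Z(\RR)$ is a section. Thus
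\begin{equation}\label{eq:split}
\cC_Z=\cC_Z^1\times\mathfrak z^G ,
\end{equation}
compatibly with homomorphisms of tori. If $y\in X_*(Z)^{G_q}$, then $q^y\in Z(\QQ_q)$ has degree $\bar y\log q$, where $\bar y$ is the average of the $G$-orbit of $y$.

\subsection{Fields}

\begin{definition}
Let $\Omega\subseteq\Gamma\setminus\{0\}$ be nonempty and $G$-stable. Let $\Sigma\supseteq\Sigma_0$ be a finite set of places, and let $s_\Sigma=(s_v)\in\prod_{v\in\Sigma}S(\QQ_v)$. The associated \emph{$\Omega$-packet} $\cP$ is the set of classes $[s]\in H^1(\QQ,A)$ with
\[
s\in s_v\,\pi T(\QQ_v)\quad(v\in\Sigma),\qquad g_q(s)\in\Omega\cup\{0\}\quad(q\notin\Sigma).
\]
\end{definition}

We attach three class groups to these data. For finite $v\in\Sigma$, let $U_v\subset T(\QQ_v)$ be the stabilizer of $\Lambda(s_v)$. It is compact and open, and it contains $A(\QQ_v)$ by \eqref{eq:twist}. Let $U_\infty$ be the maximal compact subgroup of $T(\RR)$. Form $\cC_T$ and $\cC_S$ using
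\[
U_T=\prod_{v\in\Sigma}U_v\times\prod_{q\notin\Sigma}T(\ZZ_q),\qquad
U_S=\prod_{v\in\Sigma}\pi(U_v)\times\prod_{q\notin\Sigma}S(\ZZ_q).
\]
The inverse image of $U_S$ in $T(\Ad)$ is $U_T$. The map $\pi\colon\cC_T\to\cC_S$ is an isomorphism on Lie algebras and on the vector factors in \eqref{eq:split}. It is therefore a finite covering of an open subgroup.

Next let $R=\Map_G(\Omega,\overline\QQ)=R_1\times\dots\times R_b$, with one number field $R_i$ for each $G$-orbit in $\Omega$. The torus $\Res_{R/\QQ}\mathbf G_m$ has cocharacter group $\ZZ^\Omega$. The Stickelberger map
\[
\lambda\colon\ZZ^\Omega\to X_*(S),\qquad (u_g)\mapsto\sum_g u_g\lambda_g,
\]
defines a homomorphism from this torus to $S$. Let $M$ be an integer whose prime divisors are the finite primes of $\Sigma$. Form the class group $\cC_\Omega$ of this torus using the unit ideles congruent to $1$ modulo $M$ and the circles at the complex places. We take $M$ so divisible that $\lambda$ induces a homomorphism $\cC_\Omega\to\cC_S$.

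An ideal $\fa=(\fa_1,\dots,\fa_b)$ of $R$ prime to $M$ has a class $[\fa]\in\cC_\Omega$ and a norm $N\fa=\prod N\fa_i$. Let $\cI$ be the set of integral ideals whose norm is squarefree and prime to $M$. For $q\notin\Sigma$, the primes of $R$ of norm $q$ correspond to the elements of $\Omega^{G_q}$. So an element $\fa\in\cI$ is the same as a family $g_q\in\Omega^{G_q}\cup\{0\}$, for $q\notin\Sigma$, with almost all terms zero. In these terms, $\lambda[\fa]$ is the class of the idele $(q^{\lambda_{g_q}})_{q\notin\Sigma}$. When $A=\mu_p$, the elements of $\cI$ are the strongly carefree tuples of \cite{Hol} that are prime to $M$.

\begin{proposition}\label{prop:param}
There is a surjection
\[
\cP\longrightarrow\bigl\{(\fa,x)\in\cI\times\cC_T:\ \pi(x)=[s_\Sigma]\,\lambda[\fa]\bigr\},
\]
in which $\fa$ records the inertia types outside $\Sigma$. All its fibres have the same finite cardinality.
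\end{proposition}

\begin{proof}
Let $[s]\in\cP$ have inertia types $g_q$. We have $s\in S(\ZZ_q)$ for almost all $q$. So by Lemma \ref{lem:local}(ii) there is $t\in T(\Ad)$ with
\begin{equation}\label{eq:key}
s\,\pi(t)\in s_\Sigma\cdot(q^{\lambda_{g_q}})_{q\notin\Sigma}\cdot U_S .
\end{equation}
It is unique modulo $U_T$. Replacing $s$ by $s\pi(t_0)$, with $t_0\in T(\QQ)$, replaces $t$ by $t/t_0$. Hence $x=[t]$ is well defined and satisfies the stated equation.

Conversely, take a pair $(\fa,x)$ and a representative $t$ of $x$. The solutions $s\in S(\QQ)$ of \eqref{eq:key} form a coset of $S(\QQ)\cap U_S$. This group is discrete and compact, hence finite. Each solution gives a class of $\cP$ over $(\fa,x)$, and each such class is represented by a solution. So every fibre is a coset of the image of $S(\QQ)\cap U_S$ in $H^1(\QQ,A)$.
\end{proof}

\begin{corollary}\label{cor:exist}
The number of classes with prescribed inertia types at all $q\notin\Sigma_0$ is bounded. Full classes exist.
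\end{corollary}

\begin{proof}
Take $\Omega=\Gamma\setminus\{0\}$ and $\Sigma=\Sigma_0$. Finitely many such packets cover $H^1(\QQ,A)$, and $\pi$ has finite kernel on each $\cC_T$. This gives the first claim.

For the second, take $s_\Sigma=1$. Choose for each $\fa_i$ a prime of degree one in the trivial narrow ray class modulo $M$, over distinct rational primes. Then $[\fa]$ lies in the identity component of $\cC_\Omega$, so $\lambda[\fa]\in\pi(\cC_T)$. We obtain a class whose inertia types meet every orbit in $\Gamma\setminus\{0\}$. It is full, by Lemma \ref{lem:local}(i) and because $c(G_F)$ is $G$-stable.
\end{proof}

\subsection{Shapes}

Put $\Lambda_q=\Lambda(s_q)$ for finite $q\in\Sigma$, and $\Lambda_q=\cO_E\otimes\ZZ_q$ otherwise. For $x=[t]\in\cC_T$, let $\Lambda_x$ be the lattice in $E$ with completions $t_q\Lambda_q$, equipped with the norm $e\mapsto\|t_\infty^{-1}e\|_{s_\infty}$. Its isometry class depends only on $x$. Put $\Sh(x)=\sh(\Lambda_x)$.

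An element $y$ of the Lie algebra $(\RR^B)^{G_\infty}$ acts on $E\otimes\RR$ by multiplication. This operator is symmetric, by \eqref{eq:norm}, and
\begin{equation}\label{eq:flow}
\Lambda_{x\exp(-y)}\cong e^y\Lambda_x .
\end{equation}
In particular $\Sh$ is invariant under the line $\RR\one$ of constant vectors.

\begin{lemma}\label{lem:shape}
If $[s]\mapsto(\fa,x)$ in Proposition \ref{prop:param}, then $\cO_{K_s}^\perp$ is isometric to $\Lambda_x$. For every $x\in\cC_T$, the logarithms of the successive minima of $\Lambda_x$ are the coordinates of $\deg x\in\RR^B$ in increasing order, up to a bounded error. Hence $\Sh\colon\cC_T/\RR\one\to\cS_{n-1}$ is proper.
\end{lemma}

\begin{proof}
In \eqref{eq:key} we may arrange that $s\pi(t_v)=s_v$ for $v\in\Sigma$. The first claim then follows from \eqref{eq:twist} and Lemma \ref{lem:local}(iii).

The compact group $\cC_T^1$ is represented by a compact set of ideles. So $\Lambda_x$ is isometric to a lattice lying between two fixed multiples of $\cO_E$, with squared norm comparable to $\sum_\psi e^{2y_\psi}|e_\psi|^2$, where $y=\deg x$. The vector $y$ is constant on each $G$-orbit in $B$. So this norm rescales each simple factor of $E$ by a scalar, and the second claim follows. Properness follows from Mahler's criterion and \eqref{eq:split}.
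\end{proof}

Apply the lemma to the finitely many packets used in Corollary \ref{cor:exist}. We find that, uniformly in $[s]\in H^1(\QQ,A)$, the logarithms of the successive minima of $\cO_{K_s}^\perp$ are the sorted coordinates of
\begin{equation}\label{eq:minima}
\sum_{q\notin\Sigma_0}\bar\lambda_{g_q(s)}\log q+O(1).
\end{equation}

\section{Measures on the spaces of shapes}

\subsection{The Stickelberger map}

For real numbers $(u_g)_{g\ne0}$ and a cyclic subgroup $0\neq C\subseteq\Gamma$, let $u_C$ be the sum of the $u_g$ over the generators of $C$. For $y\in\RR^B$ and $0\ne g'\in\Gamma$, put
\[
\mathcal F_{g'}(y)=-\sum_{\psi\in B}\bigl(y(\psi)+y(\psi^{-1})\bigr)\exp(2\pi i\,g'(\psi)).
\]
The sum $\lambda_g(\psi)+\lambda_g(\psi^{-1})$ equals $0$ if $g(\psi)=0$, and equals $1$ otherwise. Orthogonality of characters therefore gives
\begin{equation}\label{eq:fourier}
\mathcal F_{g'}(\one)=2,\qquad \mathcal F_{g'}\Bigl(\sum_g u_g\lambda_g\Bigr)=n\sum_{C\ni g'}\frac{u_C}{\#C}.
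\end{equation}
Compare the invertibility of the matrix relating conductors to inertia groups in \cite{Ray}.

\begin{lemma}\label{lem:stick}
Let $A$ be cyclic or elementary, and let $u\in\RR^{\Omega_m}$. Then $\lambda(u)\in\RR\one$ if and only if $u_g=u_{-g}$ for all $g$ and $u_C$ is independent of $C\in\mathcal M$. For $D\subseteq G$, the $D$-invariant such $u$ form a space of dimension $k(D)+1$, and $\lambda(\RR^{\Omega_m})^D/\RR\one$ has dimension $r(D)$.
\end{lemma}

\begin{proof}
Extend $\lambda(u)$ by zero to $\widehat A$, and split it into its even and odd parts under $\psi\mapsto\psi^{-1}$. Each $g'\ne0$ lies in exactly one $C\in\mathcal M$. By \eqref{eq:fourier} and Fourier inversion, the even part is constant on $B$ if and only if $u_C$ is independent of $C$.

The odd part is $\sum_g u_g\,(\!(g(\psi))\!)$, where $(\!(x)\!)=\{x\}-\frac12$ for $x\notin\ZZ$ and $(\!(x)\!)=0$ for $x\in\ZZ$. It vanishes if $u$ is even. Conversely, suppose that it vanishes. The contribution of the generators of $C$ has Fourier transform supported on $C\setminus\{0\}$. These sets are disjoint, so each contribution vanishes. For a generator $g$ of $C$, this says that
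\[
\sum_{i\in(\ZZ/m)^\times}u_{ig}\,(\!(ij/m)\!)=0\qquad(j\in\ZZ).
\]
Let $\chi$ be an odd character modulo $m$, induced by the primitive character $\chi_0$ modulo $m_0$. Put $j=j'm/m_0$, multiply by $\chi_0(j')$, and sum over $j'$ modulo $m_0$. The result is
\[
B_{1,\chi_0}\sum_i u_{ig}\,\overline\chi(i)=0 .
\]
Since $B_{1,\chi_0}=-L(0,\chi_0)\ne0$ \cite[Chapter 4]{Was}, the function $i\mapsto u_{ig}$ is orthogonal to every odd character. So it is even.

The map $u\mapsto(u_C)$ from even $D$-invariant vectors to $D$-invariant functions on $\mathcal M$ is onto. This gives the dimension $k(D)+1$. The vector $\lambda(1,\dots,1)$ is a positive multiple of $\one$, so the last claim follows by rank and nullity.
\end{proof}

\subsection{Bounded shapes}

\begin{proposition}\label{prop:bounded}
Let $W\subset\cS_{n-1}$ be compact. If $A$ is cyclic or elementary, there is a finite set of primes outside which every class with shape in $W$ has $g_q\in\Omega_m\cup\{0\}$. For any other $A$, only finitely many classes have shape in $W$.
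\end{proposition}

\begin{proof}
The sum in \eqref{eq:minima} equals $\sum_{g\ne0}u_g\lambda_g$, where
\[
u_g=\frac1{\#Gg}\sum_{q:\ g_q\in Gg}\log q\ \ge0 .
\]
If the shape lies in $W$, this vector is within $O_W(1)$ of $\RR\one$. By \eqref{eq:fourier}, there is a real number $\tau$ with
\begin{equation}\label{eq:tau}
\sum_{C\ni g'}\frac{u_C}{\#C}=\tau+O_W(1)\qquad\text{for all }g'\ne0 .
\end{equation}
Taking for $g'$ a generator of a maximal cyclic subgroup $C$ gives $u_C/\#C=\tau+O_W(1)$. Taking next a generator of a nonmaximal $C'$, and using positivity, gives $u_{C'}=O_W(1)$. This proves the first claim.

Now let $A$ be neither cyclic nor elementary, of exponent $m$. Choose a prime $p$ with $\Gamma[p]$ noncyclic, an element $g$ of order $m$, and $g_1\in\Gamma[p]$ outside $\langle g\rangle$. Then $\langle g\rangle$ and $\langle g+g_1\rangle$ are distinct maximal cyclic subgroups. Both contain $g'=pg$, which is nonzero because $m\ne p$. So \eqref{eq:tau} gives $2\tau\le\tau+O_W(1)$. Hence $\tau$ is bounded above, every $u_C$ is bounded, and the class is unramified outside a fixed finite set.
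\end{proof}

This proves Theorem \ref{thmC}.

\subsection{The measure of a packet}\label{ss:measure}

Let $A$ be cyclic or elementary, let $\Omega=\Omega_m$, and let $\cP$ be a nonempty $\Omega$-packet. Put
\[
V=\{u\in(\RR^\Omega)^G:\lambda(u)\in\RR\one\},\qquad
\mathcal H=\pi^{-1}(\lambda(\cC_\Omega)),\qquad
\mathcal Y=\pi^{-1}([s_\Sigma]\lambda(\cC_\Omega)).
\]
By Lemma \ref{lem:stick}, $V$ has dimension $k+1$ and contains $(1,\dots,1)$. We regard it as a subgroup of $\cC_\Omega$.

By \eqref{eq:split}, $\mathcal H$ is the product of a compact group and $\lambda(\RR^\Omega)^G$. It is a closed subgroup of $\cC_T$ with Lie algebra $\lambda(\RR^\Omega)^{G_\infty}$. By Lemma \ref{lem:stick} again, $\mathcal H/\RR\one$ has finitely many components, and its identity component is $(\RR/\ZZ)^{d-r}\times\RR^r$. The set $\mathcal Y$ is a coset of $\mathcal H$. So \eqref{eq:flow} and Lemma \ref{lem:shape} show that $\Sh(\mathcal Y)$ is a finite union of flats of type $(d,r)$. It contains the shape of every member of $\cP$.

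For $\phi\in C_c^\infty(\cC_T/\RR\one)$, define
\begin{equation}\label{eq:Phi}
\Phi(z)=\sum_{x:\ \pi(x)=[s_\Sigma]\lambda(z)}\phi(x),\qquad z\in\cC_\Omega .
\end{equation}
This function is smooth, since $\pi$ is a finite covering of an open subgroup. It is $V$-invariant, and $\deg z$ is bounded modulo $V$ on its support. So $\Phi\in C_c^\infty(\cC_\Omega/V)$.

The functional $\phi\mapsto\int_{\cC_\Omega/V}\Phi$ is positive, nonzero, $\mathcal H$-invariant, and supported on $\mathcal Y/\RR\one$. It is therefore a Haar measure on that coset. Its pushforward under $\Sh$ is a sum of nonzero invariant measures on the flats making up $\Sh(\mathcal Y)$. We denote it by $\mu_\cP$, and fix its scale in Theorem \ref{thm:packet}.

\section{Equidistribution of shapes}

We first count ideals, for an arbitrary $\Omega$. Write $\cC=\cC_\Omega=\cC_1\times\dots\times\cC_b$, with one factor for each $R_i$. Let $u_i=-\log|\cdot|$ on $\cC_i$, and put $h=u_1+\dots+u_b$. Thus $u_i([\fa])=\log N\fa_i$. The $u_i$ are coordinates on the vector factor in $\cC=\cC^1\times\RR^b$; they identify $(\RR^\Omega)^G$ with $\RR^b$ by summing over each orbit. All $C^j$-norms are taken with respect to invariant vector fields.

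\begin{proposition}\label{prop:count}
Let $V\subseteq\RR^b$ be a subspace of dimension $k+1$ containing a vector with positive coordinates. There is $\delta>0$, depending only on $n$ and $V$, such that for every $\Phi\in C_c^\infty(\cC/V)$,
\[
\sum_{\fa\in\cI,\ N\fa\le Y}\Phi([\fa])=YP(\log Y)+O(Y^{1-\delta}).
\]
Here $P$ is a polynomial of degree at most $k$. Its coefficient in degree $k$ is the integral of $\Phi$ against a Haar measure on $\cC/V$ that does not depend on $\Phi$.
\end{proposition}

The difficulty is that some of the $\fa_i$ may be small, and such ideals affect the lower coefficients of $P$. The proof occupies the next three subsections. Implied constants may depend on $\cC$, $V$ and $\Phi$.

\subsection{Principle of Lipschitz}

The following is a form of Hecke's equidistribution theorem.

\begin{lemma}\label{lem:hecke}
There is a Haar measure $\eta_i$ on $\cC_i$ with the following property. Let $\eta_i^+$ be its restriction to $u_i\ge0$, and put
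\[
\mathcal E_i=\sum_{\fa}\frac{\delta_{[\fa]}}{N\fa}-\eta_i^+,
\]
summed over the integral ideals of $R_i$ prime to $M$. If $j\ge0$ and $\Psi$ is supported in $|u_i-j|\le1$, then $\mathcal E_i(\Psi)\ll e^{-j/n}\|\Psi\|_{C^1}$.
\end{lemma}

\begin{proof}
We may assume that $j\ge2$. The components of $\cC_i$ are the narrow ray classes modulo $M$. Fix an integral ideal $\fc$ prime to $M$. The integral ideals in the class of $\fc^{-1}$ are the ideals $\alpha\fc^{-1}$, where $\alpha\in\fc$ is totally positive and $\alpha\equiv1\pmod M$. The last condition defines a coset of $M\fc$. The element $\alpha$ is unique up to the group $\mathcal U$ of totally positive units congruent to $1$, and $[\alpha\fc^{-1}]=[\fc]^{-1}\alpha_\infty^{-1}$.

By the unit theorem, there is a smooth function $\zeta$ on the identity component of $(R_i\otimes\RR)^\times$ that is invariant under $\RR_{>0}$, has compact support modulo $\RR_{>0}$, and satisfies $\sum_{\epsilon\in\mathcal U}\zeta(\epsilon\alpha)=1$. The ideals in our class contribute
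\[
N\fc\sum_\alpha\zeta(\alpha)\,\Psi([\fc]^{-1}\alpha_\infty^{-1})\,\frac1{N\alpha}.
\]
Substitute $\alpha=e^{j/[R_i:\QQ]}\alpha'$. The expression becomes a Riemann sum of mesh $O(e^{-j/[R_i:\QQ]})$, for a function of $\alpha'$ that is supported in a fixed compact set and has $C^1$-norm $O(\|\Psi\|_{C^1})$. Since $[R_i:\QQ]<n$, it equals
\[
\frac{N\fc}{\operatorname{covol}(M\fc)}\int\zeta(\alpha)\,\Psi([\fc]^{-1}\alpha^{-1})\,\frac{d\alpha}{N\alpha}+O(e^{-j/n}\|\Psi\|_{C^1}).
\]
The integral is an invariant integral over the component, and the factor in front does not depend on $\fc$.
\end{proof}

\subsection{The sieve}

On integral ideals of $R$ prime to $M$, write the indicator function of $\cI$ as a Dirichlet convolution $\kappa*1$. The generating function of $\kappa$ at a rational prime $q$ is
\[
\Bigl(1+\sum_{N\fq=q}z_\fq\Bigr)\prod_{\fq\mid q}(1-z_\fq).
\]
It has boundedly many terms, its coefficients are bounded, and no term has norm $q$. Therefore
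\[
\sum_\fd\frac{|\kappa(\fd)|}{N\fd^{2/3}}<\infty,\qquad
\mathfrak S:=\sum_\fd\frac{\kappa(\fd)}{N\fd}=\prod_{q\notin\Sigma}\Bigl(1+\frac{\#\Omega^{G_q}}q\Bigr)\prod_{\fq\mid q}\Bigl(1-\frac1{N\fq}\Bigr)>0 .
\]

Let $\nu=\sum_{\fa\in\cI}\delta_{[\fa]}/N\fa$. Expanding the product of the measures $\eta_i^++\mathcal E_i$ gives
\[
\nu=\sum_{I\subseteq\{1,\dots,b\}}\eta_I^+*\xi_I,\qquad
\eta_I^+=\bigotimes_{i\in I}\eta_i^+,\qquad
\xi_I=\Bigl(\sum_\fd\frac{\kappa(\fd)}{N\fd}\delta_{[\fd]}\Bigr)*\bigotimes_{i\notin I}\mathcal E_i .
\]
All these measures are supported where every $u_i\ge0$. The function $h$ is proper on that set, so the convolutions are defined.

Choose a smooth partition of unity $\rho(t-j)$, $j\in\ZZ$, with $\rho$ supported in $(-1,1)$. Cut each $\mathcal E_i$ into the pieces $\rho(u_i-j_i)\mathcal E_i$, for $j_i\ge0$. Let $\xi_{I,j}$ collect the terms of $\xi_I$ with $\lfloor\log N\fd\rfloor+\sum_{i\notin I}j_i=j$. Applying Lemma \ref{lem:hecke} in one variable at a time, and using $n\ge3$, we get
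\begin{equation}\label{eq:decay}
\xi_{I,j}(\Psi)\ll e^{-j/(2n)}\|\Psi\|_{C^b(Z_j)},\qquad Z_j=\{\text{all }u_i\ge-1,\ h\le j+b+1\}.
\end{equation}
For any smooth $\Psi$ that vanishes when $h$ is large, we then have
\begin{equation}\label{eq:expand}
\nu(\Psi)=\sum_I\sum_{j\ge0}\xi_{I,j}(J_I),\qquad J_I(z)=\int\Psi(zz')\,d\eta_I^+(z').
\end{equation}

\subsection{Volumes}

Take $\Psi(z)=\Phi(z)w(h(z))$, where $w$ is smooth and supported in $[\tau-1,\tau+1]$, and $\tau$ is large.

\begin{lemma}\label{lem:volume}
There are polynomials $Q_I(z;t)$ in $t$, independent of $w$ and $\tau$, and a number $c_0=c_0(V)>0$, with the following properties.
\begin{enumerate}
\item[(i)] The coefficients are smooth in $z$, with $C^b(Z_j)$-norms $O((1+j)^b)$.
\item[(ii)] If $j\le c_0\tau$, then $J_I(z)=\int w(t)Q_I(z;t)\,dt$ on $Z_j$.
\item[(iii)] If $\#I<b$, then $\deg Q_I<k$. If $\#I=b$, then $\deg Q_I\le k$, and the coefficient of $t^k$ is $\int_{\cC/V}\Phi$ for a Haar measure independent of $z$ and $\Phi$.
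\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi_I$ be the integral of the translates of $\Phi$ over $\prod_{i\in I}\cC_i^1$. Writing the action of $\RR^b$ on $\cC$ additively, we have
\[
J_I(z)=\int_{\RR^I_{\ge0}}\Phi_I(z+u)\,w(h(z)+h(u))\,du .
\]
Choose a linear map $\beta\colon\RR^b\to\RR^{b-k-1}$ with kernel $V$. Subdivide $\RR^I_{\ge0}$ into finitely many simplicial cones, on each of which no coordinate of $\beta$ changes sign. Consider one cone, with generators $e_l$ scaled so that $h(e_l)=1$. Number them so that $e_l\in V$ exactly when $l\le l_0$.

Because the signs agree, $\|\beta(\sum y_le_l)\|_1=\sum_{l>l_0}y_l\|\beta(e_l)\|_1$ for $y_l\ge0$. The support of $\Phi_I$ is bounded modulo $V$. So, for $z\in Z_j$, the integrand vanishes unless
\begin{equation}\label{eq:short}
\sum_{l>l_0}y_l\le C_Vj+O(1),
\end{equation}
where $C_V$ depends only on $V$.

If $l_0\ge1$, integrate over $y_1,\dots,y_{l_0}$ with their sum fixed. The cone contributes a constant multiple of
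\[
\int w(t)\int_{y_l\ge0\ (l>l_0)}\Phi_I\Bigl(z+\sum_{l>l_0}y_le_l\Bigr)\Bigl(t-h(z)-\sum_{l>l_0}y_l\Bigr)^{l_0-1}dy\,dt,
\]
restricted to the set where the last bracket is positive. By \eqref{eq:short}, this restriction is vacuous when $j\le c_0\tau$, with $c_0$ small and $\tau$ large. Without the restriction, the inner integral is a polynomial in $t$ of degree less than $l_0$. Differentiating under the integral sign and using \eqref{eq:short} shows that it satisfies (i). If $l_0=0$, the cone contributes nothing when $j\le c_0\tau$, again by \eqref{eq:short}, and we assign it the zero polynomial. Summing over the cones gives (i) and (ii).

We have $l_0\le\dim(V\cap\RR^I)$. This is at most $k$ when $\#I<b$, since $V$ contains a positive vector.

Now let $\#I=b$. For fixed $z$ and large $t$, the value $Q_I(z;t)$ is the integral of $\Phi_I(z+u)$ over the slice $u\ge0$, $h(u)=t-h(z)$. Choose a complement $V'\subseteq\ker h$ to $V$ in $\RR^b$. For $v'\in V'$, consider the $k$-dimensional volume of
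\[
\{v\in V:\ v+v'\ge0,\ h(v)=t-h(z)\}.
\]
It is asymptotic to $t^k$ times the volume of $\{v\in V:v\ge0,\ h(v)=1\}$, locally uniformly in $v'$, and the latter volume is positive. Both statements hold because $V$ contains a positive vector. So the coefficient of $t^k$ is a fixed positive multiple of $\int_{V'}\Phi_I(z+v')\,dv'$, which is a Haar integral of $\Phi$ over $\cC/V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Put $Q(t)=\sum_{I,j}\xi_{I,j}(Q_I(\,\cdot\,;t))$. The sum converges coefficientwise, by \eqref{eq:decay} and Lemma \ref{lem:volume}(i). By (iii), $Q$ has degree at most $k$, and its coefficient in degree $k$ is $\mathfrak S\int_{\cC/V}\Phi$.

By \eqref{eq:expand} and (ii), only the terms with $j>c_0\tau$ contribute to $\nu(\Psi)-\int wQ$. On $Z_j$, both $J_I$ and $\int w(t)Q_I(\,\cdot\,;t)\,dt$ have $C^b$-norm $O(\tau^b(1+j)^b\|w\|_{C^b})$. So \eqref{eq:decay} gives
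\begin{equation}\label{eq:smooth}
\sum_{\fa\in\cI}\frac{\Phi([\fa])}{N\fa}\,w(\log N\fa)=\int w(t)Q(t)\,dt+O\bigl(e^{-\delta_1\tau}\|w\|_{C^b}\bigr),
\end{equation}
with $\delta_1\in(0,1)$ depending only on $n$ and $V$.

By linearity we may assume that $\Phi\ge0$. Bound the function $e^t\one_{t\le\log Y}$ above and below by smooth functions that agree with it when $|t-\log Y|>\varepsilon$, and whose $l$th derivatives are $O(\varepsilon^{-l}e^t)$. Cut these functions into pieces using $\rho$, and apply \eqref{eq:smooth}. The pieces with bounded $\tau$ contribute $O(1)$. We obtain
\[
\sum_{\fa\in\cI,\ N\fa\le Y}\Phi([\fa])=\int_0^{\log Y}e^tQ(t)\,dt+O\bigl(\varepsilon Y(\log Y)^k+\varepsilon^{-b}Y^{1-\delta_1}\bigr).
\]
The integral is $YP(\log Y)+O(1)$, where $P$ is the polynomial with $P+P'=Q$. Take $\varepsilon=Y^{-\delta_1/(b+1)}$.
\end{proof}

The proof shows that the term of order $Y(\log Y)^k$ agrees with that of
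\begin{equation}\label{eq:naive}
\mathfrak S\int_{u\ge0,\ h\le\log Y}\Phi\,e^h\,d\eta_1\cdots d\eta_b ,
\end{equation}
which is the product of the local densities and a volume.

\subsection{Application to $A$-fields}

\begin{theorem}\label{thm:packet}
Let $A$ be cyclic or elementary, and let $\cP$ be a nonempty $\Omega_m$-packet. For a suitable scaling of $\mu_\cP$ and every $f\in C_c^\infty(\cS_{n-1})$,
\[
\sum_{[s]\in\cP,\ |\Delta(K_s)|\le X}f(\sh K_s)=X^{1/a}P(\log X)+O(X^{1/a-\delta}).
\]
Here $\delta=\delta(n)>0$, and $P$ has degree at most $k$, with coefficient $\int f\,d\mu_\cP$ in degree $k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:local}(i), we have $|\Delta(K_s)|=D_\cP\,(N\fa)^a$ for a constant $D_\cP$. Define $\Phi$ by \eqref{eq:Phi}, with $\phi=f\circ\Sh$. By Proposition \ref{prop:param} and Lemma \ref{lem:shape}, the sum is a fixed positive multiple of the sum in Proposition \ref{prop:count}, with $Y=(X/D_\cP)^{1/a}$. Only finitely many subspaces $V$ occur for a given $n$, so $\delta$ depends only on $n$.
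\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Attach to a class the set
\[
\Sigma=\Sigma_0\cup\{q\notin\Sigma_0:g_q\notin\Omega_m\cup\{0\}\},
\]
together with its local classes at the places of $\Sigma$. This partitions $H^1(\QQ,A)$ into nonempty $\Omega_m$-packets. If $A$ is elementary, then $\Sigma=\Sigma_0$ and there are finitely many packets.

In general, Proposition \ref{prop:bounded} shows that only finitely many packets have a member with shape in a given compact set $W$. By Theorem \ref{thm:packet}, the flats of any other packet miss the interior of $W$. So the flats form a locally finite family, and
\[
\mu_A=\frac1{\#\Aut_G(A)}\sum_\cP\mu_\cP
\]
is a nonzero Radon measure whose support is their union.

Sum Theorem \ref{thm:packet} over the finitely many packets that meet a compact neighbourhood of the support of $f$, and apply Lemma \ref{lem:full}. This gives the first formula of Theorem \ref{thmB}. Every shape lies in the support of $\mu_A$, by \S\ref{ss:measure}. Every open set meeting the support contains the shape of an $A$-field, by the formula just proved. So the support is $\mathscr S_A$, which is Theorem \ref{thmA}. The second formula of Theorem \ref{thmB} follows by approximating the indicator function of $W$ from above and below.

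To prescribe $K\otimes\QQ_v$ at finitely many places, add these places to $\Sigma_0$ and keep only the packets that satisfy the conditions.
\end{proof}

\subsection{Examples}

\begin{example}[Pure fields of prime degree]
We compute $\mu_A$ for $A=\mu_p$. Each field comes from $p-1$ tuples $(a_1,\dots,a_{p-1})$ of positive integers with squarefree product $N$. Put $\gamma_j=\prod_ia_i^{\{ij/p\}}$. We use the discriminants and integral bases recalled in \cite[\S3.1]{Hol}. The field is tame exactly when $\gamma_1^{p(p-1)}\equiv1\pmod{p^2}$.
\begin{itemize}
\item In the wild case, $|\Delta|=p^pN^{p-1}$, and the shape is that of $\bigoplus\ZZ\gamma_j$.
\item In the tame case, $|\Delta|=p^{p-2}N^{p-1}$, and one adjoins the vector $\frac1p\sum c_j\gamma_j$, where $c_j\gamma_j^p\equiv1\pmod p$.
\end{itemize}

Put $v_i=\log(a_i/a_{p-i})$ for $i\le\ell$, and $y_j=\sum_{i\le\ell}(\!(ij/p)\!)v_i$. Then $\gamma_j=N^{1/2}e^{y_j}$. Let $\mu^{(c)}$ be the image of Lebesgue measure $dv$ under the map sending $v$ to the shape of $\ZZ^{p-1}+\ZZ\frac cp$ with the form $\sum e^{2y_j}x_j^2$.

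The region $a_i\ge1$, $N\le Y$, $v\in W$ has volume asymptotic to $\operatorname{vol}(W)Y(\log Y)^{\ell-1}/(2^\ell(\ell-1)!)$. The tame tuples make up $1/(2p-1)$ of the $p$-adic density, and they are uniformly distributed in $(\FF_p^\times)^{p-1}$. Apply \eqref{eq:naive} with $R=\QQ^{p-1}$, after removing a possible factor $p$ from one of the $a_i$. This gives
\[
\mu_A=\frac{\prod_q(1-\frac1q)^{p-1}(1+\frac{p-1}q)}{2^\ell(\ell-1)!\,(p-1)^\ell(2p-1)}
\Bigl(\frac{2p-2}{p^{p/(p-1)}}\,\mu^{(0)}+\frac1{p^{(p-2)/(p-1)}}\,\mathbf E\,\mu^{(c)}\Bigr),
\]
where $\mathbf E$ is the average over $(a_i)\in(\FF_p^\times)^{p-1}$.

For $p=3$ the parameter used in \cite{Ha1} is $e^{|v|/3}$. We recover Harron's constants $2C\sqrt3/15$ and $C\sqrt3/10$, where $C=\prod_q(1-3q^{-2}+2q^{-3})$.
\end{example}

\begin{example}[Tame pure quintic fields]
Holmes \cite[\S5.1]{Hol} raises the possibility that the tame shapes form a single torus orbit. For $p=5$ they do not. Signs of the $c_j$ do not affect the shape, so only their Legendre symbols matter. These are the symbols of $a_1a_3$, $a_3a_4$, $a_1a_2$ and $a_2a_4$. They are uniformly distributed among the sign vectors with product $1$. Scaling $c$, or exchanging the coordinates $2$ and $3$, does not change $\mu^{(c)}$. Hence
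\[
\mathbf E\,\mu^{(c)}=\tfrac14\mu^{(1,1,1,1)}+\tfrac14\mu^{(1,2,2,1)}+\tfrac12\mu^{(1,1,2,2)} .
\]

These three flats are distinct. If two coincided, Baire's theorem would give one isomorphism of the lattices that matches open sets of forms up to scalars. The functions $e^{2y_j}$ are linearly independent, so this isomorphism would preserve the space of diagonal forms. Each lattice meets each axis in $\ZZ$, so it would be a signed permutation. It would preserve the relation $y_1+y_4=y_2+y_3$, and hence the partition $\{1,4\},\{2,3\}$. No such map sends one of the three vectors to a multiple of another modulo $5$.
\end{example}

\section{Field asymptotics and escape of mass}

\subsection{Ideals on a logarithmic scale}

\begin{lemma}\label{lem:simplex}
Let $\Phi\ge0$ be a nonzero locally constant function on $\cC_\Omega$. Give each $\fa\in\cI$ with $N\fa\le Y$ the weight $\Phi([\fa])$. The total weight is asymptotic to a positive multiple of $Y(\log Y)^{b-1}$. The weighted vectors $(\log N\fa_i/\log Y)_i$ become uniformly distributed on the standard simplex.
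\end{lemma}

\begin{proof}
Fix $\Theta\in C_c^\infty(\RR^b)$ and $w\in C_c^\infty(\RR)$. Put $\tau=\log Y$, and apply \eqref{eq:expand} to $\Psi(z)=\Phi(z)\Theta(u(z)/\tau)w(h(z)-\tau)$.

For $I\ne\emptyset$ we have $\|J_I\|_{C^b(Z_j)}\ll\tau^{\#I-1}$, uniformly in $j$. The function $J_\emptyset=\Psi$ has bounded derivatives, and it vanishes on $Z_j$ unless $j\ge\tau-O(1)$. By \eqref{eq:decay}, the terms with $\#I<b$ contribute $o(\tau^{b-1})$.

For $\#I=b$ and fixed $z$, the quantity $\tau^{1-b}J_I(z)$ tends to
\[
c\int_{\cC^1}\Phi\cdot\int_{\rm simplex}\Theta\cdot\int w ,
\]
with $c>0$ fixed. By dominated convergence, $\tau^{1-b}\nu(\Psi)$ tends to $\mathfrak S$ times this product.

Now let $w$ approximate $e^t\one_{[-C,0]}$ from above and below. The ideals of norm at most $e^{-C}Y$ number $O(e^{-C}Y(\log Y)^{b-1})$, so we may let $C\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

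Call $q\notin\Sigma_0$ \emph{exceptional} for a class if $g_q\notin\Omega_p\cup\{0\}$. Partition $H^1(\QQ,A)$ into $\Omega_p$-packets, taking $\Sigma$ to consist of $\Sigma_0$ and the exceptional primes.

First consider any nonempty $\Omega_p$-packet. On it, $|\Delta|$ is a constant times $(N\fa)^{a'}$, and \eqref{eq:minima} equals $\sum_i\bar\lambda_i\log N\fa_i+O(1)$. Apply Proposition \ref{prop:param} and Lemma \ref{lem:simplex}, with the locally constant function $\Phi(z)=\#\pi^{-1}([s_\Sigma]\lambda(z))$. This gives both the count and the limit law for the packet.

Next we select the full classes. Within a packet, the homomorphism $G_F\to A/A[p]$ induced by $c$ is unramified outside $\Sigma$, by Lemma \ref{lem:local}(i). So there are finitely many possibilities for it. By the Chebotarev density theorem, they are distinguished by the local classes at finitely many primes. Enlarging $\Sigma$ therefore divides the packet into finitely many packets, on each of which this homomorphism is constant.

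If the homomorphism is not onto, no member of the packet is full. If it is onto, then every member with all $\fa_i\ne(1)$ is full, because $c(G_F)$ then contains $A[p]$. These members have density one in the packet, by Lemma \ref{lem:simplex}. The second case does occur, by Corollary \ref{cor:exist}.

It remains to sum over the packets. Each exceptional prime contributes at least $q^{a'+1}$ to the discriminant. Let $D$ be squarefree, with $t(D)$ prime factors. By Corollary \ref{cor:exist}, the number of classes with $|\Delta|\le X$ whose exceptional primes have product $D$ is
\[
\ll n^{t(D)}\,\#\bigl\{\fa:N\fa\le(X/D^{a'+1})^{1/a'}\bigr\}\ll\frac{n^{t(D)}}{D^{1+1/a'}}\,X^{1/a'}(\log X)^{b-1}.
\]
This is summable in $D$. Dominated convergence and Lemma \ref{lem:full} complete the proof. \qed

\subsection{Conclusion}

A given cyclic resolvent field corresponds to finitely many characters $\chi$. Adding the results for the modules $\FF_p(\chi)$ therefore answers the question at the end of \cite{Hol}.

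Our estimates are not uniform in $A$, and we prove nothing about families in which the resolvent varies. Already for dihedral fields of degree $p$, the count in such a family involves the average of the $p$-torsion in class groups of quadratic fields.

\end{document}
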